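\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Sa}[1]{\ensuremath{\mathscr{#1}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nip}{\mathrm{NIP}}
\newcommand{\ip}{\mathrm{IP}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

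\begin{document}
\title[]{Finitely homogeneous structures\\ modulo trace equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that modulo trace equivalence there are exactly three binary finitely homogeneous structures and continuum many ternary ones. This proves one part of a conjecture of Walsberg and refutes the other.
\end{abstract}

\section*{Introduction}
An infinite set, a dense linear order, and the Erd\H{o}s-Rado graph each mark a property of theories: having infinite models, being unstable, and having the independence property.
How many properties are marked in this way by homogeneous structures?
Walsberg's theory of trace definability~\cite{W1} makes the question precise, and we answer it in every arity.

\medskip
A {\bf trace definition} of $\Sa M$ in $\Sa N$ is a map $\tau\colon M\to N^m$ such that each $\Sa M$-definable relation is the pullback by $\tau$ of an $\Sa N$-definable relation.
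A theory {\bf trace defines} $\Sa M$ when one of its models admits such a map.
Two structures are {\bf trace equivalent} when the theory of each trace defines the other.
Walsberg classified the unary structures in countable languages modulo trace equivalence~\cite[Thm.~D]{W1}.
For higher arities he made two predictions~\cite[Conj.~2.11]{W1}.
The first is that finitely homogeneous structures fall into countably many classes, and into finitely many when the arity is bounded.
The second is that the three structures above represent all of the binary classes.
We prove the second.

\begin{thmA}
Let $\Sa M$ be an infinite structure with quantifier elimination in a finite binary relational language.
\begin{enumerate}[leftmargin=*]
\item If $\Sa M$ is stable then it is trace equivalent to an infinite set with equality.
\item If $\Sa M$ is unstable and $\nip$ then it is trace equivalent to $(\Q;<)$.
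\item If $\Sa M$ is $\ip$ then it is trace equivalent to the Erd\H{o}s-Rado graph.
\end{enumerate}
\end{thmA}

The new case is (2).
Cases (1) and (3) are due to Walsberg, see the discussion after~\cite[Conj.~2.11]{W1}; our argument also gives (1).
The best previous bound on the number of binary classes was $\aleph_0$, obtained in~\cite{W0} from a theorem of Onshuus and Simon~\cite{OS}.

\medskip
Both forms of the first prediction fail in the next arity.

\begin{thmB}
There are homogeneous structures $\Sa M_I$, indexed by the sets $I\subseteq\{4,5,6,\ldots\}$ and all in the same finite ternary relational language, such that $\Th(\Sa M_J)$ trace defines $\Sa M_I$ if and only if $I\subseteq J$.
\end{thmB}

So the ternary classes contain a chain of the order type of the reals and an antichain of size continuum.
Each $\Sa M_I$ is $\ip$ and is trace definable in every $2$-$\ip$ theory.
Hence the conditions ``$T$ does not trace define $\Sa M_I$'' are continuum many distinct properties between $\nip$ and $2$-$\nip$.
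Structures in unary languages are stable, and there are only continuum many countable structures in finite languages, so Theorems~A and B give the exact count.

\begin{thmC}
The number of trace equivalence classes of infinite homogeneous structures in finite relational languages of arity at most $k$ is $1$ if $k=1$, is $3$ if $k=2$, and is $2^{\aleph_0}$ if $k\ge3$.
\end{thmC}

We prove Theorem~A by induction on rank.
Dependent pairs are handled by the induction.
Independent pairs are moved into an auxiliary primitive structure of rank one, where we rely on Simon's work on definable orders~\cite{Si-lin,Si}.
The reduction needs independence to be trivial and modular.
Results of this kind underlie~\cite{OS}, and Koponen~\cite{Ko} has analogues for binary simple structures.
We give a direct proof in Section~\ref{section:triv}.

\medskip
Theorem~B starts from Henson's method of forbidding an antichain of complete configurations~\cite{He}.
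Henson's own examples are binary, so they collapse modulo trace equivalence.
The reason is that a trace definition can replace a point by several copies and spread the edges among them, which destroys cliques.
We put a Henson structure on the cones at every node of a tree, in the manner of Cameron's treelike objects~\cite{Ca}.
Two copies of a leaf separate at only one node, so in a deep tree there is a level at which copying does not help.
Trees also appear in the recent counterexamples to the Ramsey expansion conjecture~\cite{BHK} and to Thomas' conjecture~\cite{CFKP}, but we do not use those constructions.
We leave open the number of $\nip$ classes in arity at least three.

\section*{Conventions and background}
A structure is {\bf finitely homogeneous} if it is countably infinite, its language is finite and relational, and isomorphisms between its finite substructures extend to automorphisms.
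Such a structure is $\aleph_0$-categorical and eliminates quantifiers.
It is {\bf binary} or {\bf ternary} if its relations have arity at most two or three.
Parameter sets are finite, and $\acl$ and $\dcl$ include imaginaries.
In a countable $\aleph_0$-categorical structure we identify a type over $A$ with its set of realizations, and use freely that $A$-invariant sets are $A$-definable.
The {\bf strong types} over $A$ in a given sort are the classes of the finest $A$-definable equivalence relation with finitely many classes.
They have no proper nonempty $\acl(A)$-definable subsets.

\medskip
Fact~\ref{fact:trace} is from \cite[Props.~1.9, 2.2, 2.5]{W1}.

\begin{fact}\label{fact:trace}
Let $\Sa M$ be finitely homogeneous and $T$ be a complete theory.
\begin{enumerate}[leftmargin=*]
\item An injection $M\to N^m$ is a trace definition if and only if each basic relation of $\Sa M$ is the pullback of an $\Sa N$-definable set.
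\item Trace definability preserves stability and $\nip$. If $T$ is unstable then it trace defines $(\Q;<)$, and if $T$ is $\ip$ then it trace defines the Erd\H{o}s-Rado graph.
\item If $T$ is $k$-$\ip$ and the relations of $\Sa M$ have arity at most $k+1$, then $T$ trace defines $\Sa M$.
\end{enumerate}
\end{fact}

\section{Triviality of independence}\label{section:triv}
We use the rank $\rk$ of \cite[\S2.4]{Si}, which agrees with thorn-rank.
In this section lowercase letters $a,b,c,\ldots$ are finite tuples of imaginaries.
For Fact~\ref{fact:rank} see \cite[\S2.4 and Lemma~7.1]{Si}.

\begin{fact}\label{fact:rank}
Binary finitely homogeneous structures have finite rank.
The following hold in any $\aleph_0$-categorical structure of finite rank.
\begin{enumerate}[leftmargin=*]
\item $\rk(a/AB)\le\rk(a/A)$, and $\rk(a/A)=0$ if and only if $a\in\acl(A)$.
\item $\rk(ab/A)=\rk(a/Ab)+\rk(b/A)$.
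\item For all $a,A,B$ there is $a'\equiv_A a$ with $\rk(a'/AB)=\rk(a/A)$.
\item The rank of a nonempty $A$-definable set is the maximum of $\rk(a/A)$ over its elements.
\end{enumerate}
\end{fact}

We give the empty set rank $-1$.
Put $\delta(a;b/A)=\rk(a/A)-\rk(a/Ab)$.
This is symmetric in $a$ and $b$, and
\[
\delta(a;bc/A)=\delta(a;b/A)+\delta(a;c/Ab).
\]
We write $a\ind_A b$ when $\delta(a;b/A)=0$, and we suppress the base $A$ when it is fixed.
Note that $a\ind_b c$ implies both $\delta(a;c)\le\delta(a;b)$ and $\acl(ab)\cap\acl(bc)=\acl(b)$.
A {\bf Morley sequence} over $a$ is a sequence which is indiscernible and independent over $a$.
Every type over $a$ has one, by Fact~\ref{fact:rank}(3) and Ramsey's theorem.

\begin{proposition}\label{prop:triv}
Let $\Sa M$ be finitely homogeneous, $\nip$, and of finite rank.
The following hold over any finite set of imaginaries.
\begin{enumerate}[leftmargin=*]
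\item A pairwise independent finite family is independent.
\item If $a$ and $b$ are dependent then $\acl(a)\cap\acl(b)$ contains a non-algebraic element.
\item If $a\ind b$ and $a\ind c$ then $a\ind bc$.
\end{enumerate}
\end{proposition}

We first prove a lemma.
The last step of its proof is a form of the normalization used in~\cite{CHL}.

\begin{lemma}\label{lem:common}
Let $(b_i)_{i\ge1}$ be a Morley sequence over $a$ and let $j=\delta(a;b_1)$.
If $\delta(b_1;b_2)\ge j$ then $\acl(a)\cap\acl(b_1)$ contains an element of rank at least $j$.
\end{lemma}

\begin{proof}
We have $\delta(b_1;b_2)=j$ as $b_1\ind_a b_2$.
Let $z=(z_1,z_2),z',z''$ range over realizations of $\tp(b_1b_2)$.
Write $z\sim z'$ if $\delta(z;z')=j$ and $\delta(z_i;z'_k)=j$ for all $i,k$.
Additivity gives $\delta(b_1b_2;a)=2j-\delta(b_1;b_2)=j$.
Hence $\delta(b_1b_2;b_3b_4)\le j$, and so $b_1b_2\sim b_3b_4$.

\medskip
We claim that $z\sim z'\sim z''$ and $z\ind_{z'}z''$ imply $z\sim z''$.
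Since $\delta(z;z'')\le\delta(z;z')=j$, it suffices to show $\delta(u;w)\ge j$ for entries $u$ of $z$ and $w$ of $z''$.
From $\delta(u;z')=\delta(u;z'_1)$ we get $u\ind_{z'_1}z'_2$, hence $u\ind_{z'_1}z'_2w$.
Likewise $w\ind_{z'_2}z'_1$, so
\[
\delta(z'_1;z'_2/w)=\delta(z'_1;z'_2w)-\delta(z'_1;w)=j-j=0.
\]
Therefore $uz'_1\ind_w z'_2$, and $\delta(u;w)=\delta(u;wz'_2)\ge\delta(u;z'_2)=j$.
This proves the claim.

\medskip
Let $\mu=\rk(z)-j$ and $S(z)=\{z':z\sim z'\}$, a set of rank $\mu$.
Let $E$ be the definable equivalence relation $\rk(S(z)\triangle S(z'))<\mu$.
If $z\sim z'$, then by the claim every $z''\in S(z')$ with $\rk(z''/zz')=\mu$ lies in $S(z)$.
By symmetry $z\sim z'$ implies $E(z,z')$.
Next suppose $E(z,z')$, and take $z''\in S(z)\cap S(z')$ with $\rk(z''/zz')=\mu$.
Then $z'\ind_z z''$, so
\[
\rk(z'/z)=\rk(z'/zz'')\le\rk(z'/z'')=\mu.
\]
Thus $E$-classes have rank at most $\mu$, and the class $e$ of $b_1b_2$ satisfies $\rk(e)\ge j$.
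Finally $e\in\dcl(b_1b_2)\cap\dcl(b_3b_4)$, and these two pairs are independent both over $a$ and over $b_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triv}]
(1) It suffices to treat three tuples over every base, as we can then add one member of the family to the base and apply induction.
Call $(a,b,c)$ bad over $A$ if it is pairwise independent and $j=\delta(a;bc/A)>0$.
This number is symmetric in $a,b,c$.
Suppose there is a bad triple, and choose it and its base to minimize first $j$ and then $\rk(a)+\rk(b)+\rk(c)$.

\medskip
We show that $a\in\acl(bc)$.
Take a Morley sequence $d_1=bc,d_2,\ldots$ over $a$.
Then $ad_2\ind b$ and $ad_2\ind c$.
If $d_2\ind bc$, then $(a,b,c)$ is bad over $d_2$ with the same $j$, while $\rk(a/d_2)<\rk(a)$.
This contradicts minimality.
So $(d_2,b,c)$ is bad and $\delta(d_1;d_2)\ge j$.
Lemma~\ref{lem:common} gives $e\in\acl(a)\cap\acl(bc)$ of rank at least $j$.
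Now $(e,b,c)$ is bad and $\delta(e;bc)\le j$, so minimality gives $\rk(e)=\rk(a)$.
Hence $a\in\acl(e)\subseteq\acl(bc)$.
By symmetry each of $a,b,c$ is algebraic over the other two.

\medskip
Fix an even $k$.
Choose $z_0,a_1,z_1,\ldots,a_k,z_k$ so that $(a_i,z_{i-1},z_i)$ is conjugate to $(a,b,c)$ for odd $i$ and to $(a,c,b)$ for even $i$, with $a_i$ independent over $z_{i-1}$ from all earlier terms.
Then $z_0,a_1,\ldots,a_k$ are independent, $z_k$ is algebraic over them, and each $a_i$ is algebraic over $z_0$, $z_k$, and the remaining $a_l$.
For $i=1,\ldots,k$ in turn, replace $a_i$ by $n$ independent conjugates over $z_0$ and the current entries of the other rows.
This gives a $k\times n$ array, independent over $z_0$, each of whose transversals $\eta$ is conjugate to $(a_1,\ldots,a_k)$ over $z_0$.
Let $z_\eta$ be a corresponding conjugate of $z_k$.
An entry of the array is algebraic over $z_0$, $z_\eta$, and the other entries if and only if it belongs to $\eta$.
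So there are $n^k$ types in the sort of $b$ over $O_k(n)$ elements of $M$.
By quantifier elimination and the Sauer-Shelah lemma the number of such types is bounded by a polynomial whose degree depends only on the sort.
This is a contradiction for large $k$.

\medskip
(2) Take a counterexample $(a,b)$ with $j=\delta(a;b)$ minimal, and a Morley sequence $b_1=b,b_2,\ldots$ over $a$.
If $b_1\ind b_2$ then the sequence is independent by (1), so $\rk(a)\ge\delta(a;b_1\ldots b_n)=nj$ for all $n$.
Hence $b_1,b_2$ are dependent.
As $\acl(b_1)\cap\acl(b_2)\subseteq\acl(a)\cap\acl(b_1)$, they are also a counterexample, so $\delta(b_1;b_2)\ge j$.
Now Lemma~\ref{lem:common} gives a contradiction.

\medskip
(3) Repeated use of (2) yields a tuple $e$ from $\acl(b)\cap\acl(c)$ with $b\ind_e c$.
Then $a\ind e$, and $a,b,c$ are pairwise independent over $e$.
Apply (1) over $e$.
\end{proof}

\section{Binary structures}
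Let $\Sa Q$ be either $(\Q;<)$ or $(\Q;=)$, and let $P,Q$ be countable sets.
A relation $R\subseteq P\times Q$ is {\bf coded} in $\Sa Q$ if there are maps $\sigma\colon P\to\Q^m$, $\sigma'\colon Q\to\Q^m$ and a parameter-free formula $\theta$ such that
\[
R(x,y)\quad\Longleftrightarrow\quad\Sa Q\models\theta(\sigma(x),\sigma'(y)).
\]
Coded relations are closed under boolean combinations.
A finite coloring can be stored in the equalities among extra coordinates.
So $R$ is coded if $P$ or $Q$ is finite, and also if $P,Q$ have finite partitions such that $R$ is coded on each product of pieces.

\subsection{Rank one}
We say that $\Sa Z$ {\bf has no algebraicity} if $\acl(B)\cap Z=B$ for all finite $B\subseteq Z$.

\begin{proposition}\label{prop:rank one}
Let $\Sa Z$ be binary, finitely homogeneous, $\nip$, primitive, and of rank one, with no algebraicity.
Then every zero-definable subset of $Z^2$ is coded in $(\Q;<)$, and is coded in $(\Q;=)$ if $\Sa Z$ is stable.
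\end{proposition}

Note that disjoint finite subsets of $Z$ are independent, and that $Z$ is a strong type by primitivity.
In a stable theory thorn-independence is forking independence~\cite{On}.
So in the stable case stationarity shows that all pairs of distinct elements have the same type, and we are done.
For the rest of this subsection $\Sa Z$ is unstable.
The argument follows the outline of Simon's classification~\cite[\S6]{Si}, from which we extract the required coding.

\medskip
We count the points of an order among its cuts.
An $A$-definable dense linear order is {\bf minimal} over $A$ if its nonempty $A$-definable subsets are dense and no definable convex equivalence relation on it has infinitely many infinite classes.
For circular orders the first condition is replaced by requiring that no cut is algebraic over $A$.
Minimality is unaffected by adding algebraic parameters.
Two orders are {\bf independent} if there is no definable monotone injection from an infinite subset of one into the cuts of an infinite subset of the other.
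The {\bf op-dimension} is the supremum of those $n$ for which there are formulas $\varphi_1,\ldots,\varphi_n$ and parameters $b_{i,k}$ such that, for every $\eta\in\omega^n$, some single element satisfies $\varphi_i(x,b_{i,k})\Leftrightarrow\eta(i)<k$ for all $i,k$.

\begin{fact}\label{fact:simon}
Let $\Sa Z$ be $\aleph_0$-categorical, primitive, $\nip$, unstable, and of rank one.
\begin{enumerate}[leftmargin=*]
\item $\Sa Z$ has finite op-dimension $n\ge1$ and is distal.
Thus if $(y_j)_{j\in\Q}$ is indiscernible and $(y_j)_{j\ne0}$ is indiscernible over $x$, then $(y_j)_{j\in\Q}$ is indiscernible over $x$.
\item There is a complete type $X\subseteq Z$ over a finite set $B$, with $B$-definable linear quasi-orders $\le_1,\ldots,\le_n$, into which every finite set with $n$ linear orders embeds.
\item For any zero-definable family of minimal linear orders there is a zero-definable family $(W_e)$ of minimal linear or circular orders, any two independent or in definable order-reversing bijection, such that each of the given orders has a definable order-preserving injection into a unique $W_e$.
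\item Let $W_1,\ldots,W_l$ be pairwise independent linear or circular orders, minimal over $A$, and let $\Gamma$ be a subset of a product of powers of the $W_i$, definable over $B\supseteq A$.
Then the closure of $\Gamma$ is a boolean combination of sets given by equalities and order relations among the coordinates and cuts algebraic over $B$.
\end{enumerate}
\end{fact}

Here (1) is \cite[Thm.~1.3]{Si} together with the characterization of distality in~\cite{Si-dist}, (2) is from~\cite{Si-lin}, and (3), (4) are \cite[Thm.~6.4, Cor.~4.15]{Si}.
We use (2)--(4) as they are stated in \cite[Facts~2.27, 2.30, 2.21]{OS}.
By the uniqueness in (3), among the $W_e$ that receive one of the given orders, each is the reverse of at most one other.

\medskip
Given a finite $C\subseteq\R$, a {\bf $C$-chamber} is a connected component of the set of tuples in $\R^k$ with distinct entries outside $C$.
Chambers are convex.

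\begin{lemma}\label{lem:coord}
There are a finite $B_0\subseteq Z$, a linear order $W$ interpretable over $B_0$ which we identify with $\Q\subseteq\R$, and $B_0$-definable maps $f_1<\cdots<f_n$ from $Z\setminus B_0$ to $W$, such that:
\begin{enumerate}[leftmargin=*]
\item $x\in\acl(f_i(x))$ for all $i$ and $x$.
\item Let $B_0\subseteq B\subseteq Z$, and let $C_B\subseteq\R$ be the finite set of $B$-definable cuts of $W$.
Then a $B$-definable subset of $W^k$ is dense in every $C_B$-chamber that it meets.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $B,X,\le_i$ from Fact~\ref{fact:simon}(2).
Each $\le_i$ has infinitely many conjugate classes.
These are finite by rank one, and so are singletons as there is no algebraicity.
By transitivity and lack of algebraicity $\le_i$ is dense without endpoints.
So $(X,\le_i)$ is minimal over $B$.
Applying Fact~\ref{fact:simon}(3) to the conjugates of these orders gives definable order-preserving injections $h_i\colon X\to W_{e_i}$.
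If $X$ is split into finitely many pieces then one piece still embeds all finite sets with $n$ orders, as one sees by taking lexicographic powers.
So we may enlarge $B$ at will and shrink $X$ to a complete type over the new $B$.
In particular we suppose that the $h_i$ and $e_i$ are $B$-definable.

\medskip
Fix $x\in X$ and a conjugate $B'$ of $B$ over $x$ which is disjoint from $B$.
Primes denote the corresponding conjugates.
As $\Sa Z$ is binary, $\le_i$ is the restriction to $X$ of a zero-definable relation.
Hence $\le_i$ and $\le'_i$ agree on the infinite set $X\cap X'$.
So $W_{e_i}$ and $W_{e'_i}$ are not independent, and $e'_i\in\acl(e_i)$.
Then $e'_i\in\acl(B)\cap\acl(B')$, so $A=\{e_1,\ldots,e_n\}$ lies in $\acl(\varnothing)$.
Discard one order from each reversed pair among the $W_{e_i}$, and let $W^*$ be the union of the rest.
After composing with the reversing bijections and enlarging $B$, each $h_i$ is a monotone $B$-definable injection into $W^*$.

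\medskip
Choose $x$ and $B'$ again, now with $B'$ conjugate to $B$ over $Ax$.
Suppose $h_i(x)\ne h'_i(x)$.
Neither point is algebraic over $BB'$.
So by Fact~\ref{fact:simon}(4) the set $\{(h_i(y),h'_i(y)):y\in X\cap X'\}$ is dense in a product of two intervals.
This is impossible for the graph of a monotone map.
Hence $h_i(x)\in\acl(Bx)\cap\acl(B'x)=\acl(x)$.
The points $h_i(x)$ are distinct, since otherwise two of the $\le_i$ would induce the same circular order on $X$ up to reversal.
As $Z$ is a strong type, $\acl(x)\cap W^*$ has at least $n$ elements for every $x\in Z$.
These elements are not algebraic by minimality, so $x$ is algebraic over each of them by rank one.

\medskip
Choose $B_0\subseteq Z$ defining $A$ and a point on each circular order.
Delete these points and concatenate the resulting linear orders to form $W$.
For $x\notin B_0$ let $f_1(x),\ldots,f_n(x)$ be the first $n$ elements of the finite set $\acl(x)\cap W$.
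Cuts of $W$ algebraic over $B\supseteq B_0$ are $B$-definable, so (2) follows from Fact~\ref{fact:simon}(4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank one}]
Let $f=(f_1,\ldots,f_n)$ and call the $f_i(x)$ the coordinates of $x$.
By Lemma~\ref{lem:coord}(1), distinct elements share no coordinate, and $x\notin B$ has no coordinate in $C_B$.
A {\bf box} is a product $U=U_1\times\cdots\times U_n$ of bounded open intervals with rational endpoints whose closure lies in a $C_{B_0}$-chamber of increasing tuples.
Put $Z_U=f^{-1}(U)$.
We have the following.
\begin{itemize}
\item[$(*)$] There are no box $U$ and formula $\varphi(x,y)$ such that for every $k$ there are $b_1,\ldots,b_k$ for which each of the sets $\{x:\varphi(x,b_i)\Leftrightarrow j<i\text{ for all }i\le k\}$, $0\le j\le k$, has image under $f$ dense in $U$.
\end{itemize}
Indeed, $\varphi$ and the $n$ formulas $f_i(x)<\beta$ would otherwise witness op-dimension at least $n+1$, by compactness.

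\medskip
We first show that $C_B$ consists of $C_{B_0}$ and the coordinates of the elements of $B\setminus B_0$.
By induction it suffices to rule out a cut $c\in C_{By}\setminus C_B$ which is not a coordinate of $y$.
Write $c=g(y)$, where $g$ is a $B$-definable map from $P=\tp(y/B)$ to cuts.
Choose a box $U\ni f(y)$ and an interval $U_0\ni c$ so that $U_0,\ldots,U_n$ are disjoint and avoid $C_B$.
Lemma~\ref{lem:coord}(2), applied to
\[
\{(f(y'),\beta,\beta'):y'\in P,\ \beta<g(y')<\beta'\},
\]
shows that $(f,g)(P)$ is dense in $U\times U_0$.
The formula $x\in P\wedge g(x)<\beta$ then contradicts $(*)$.

\medskip
For a box $U$ let $Y_U$ be the set of $y\in Z\setminus B_0$ with no coordinate in $U_1\cup\cdots\cup U_n$.
By the previous paragraph and Lemma~\ref{lem:coord}(2):
\begin{itemize}
\item[$(**)$] If a set definable over $B_0$ and finitely many elements of $Y_U$ meets $Z_U$, then its image under $f$ is dense in $U$.
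\end{itemize}
We claim that the elements $y\in Y_U$ induce only finitely many functions $x\mapsto\tp(x,y)$ on $Z_U$.
Otherwise there is a sequence $(y_j)_{j\in\Q}$ in $Y_U$, indiscernible over $B_0$ and the endpoints of $U$, which induces distinct functions.
Take $x\in Z_U$ for which $j\mapsto\tp(x,y_j)$ is not constant.
By $\nip$ this map is constant on each of finitely many convex sets covering $\Q$.
As $\Sa Z$ is binary, any subsequence on which it is constant is indiscernible over $x$.
So by distality it is not constant off a finite set.
Hence it takes different values $r,r'$ on two infinite convex sets, in that order.
By indiscernibility, for all $0\le j\le k$ some $x'\in Z_U$ has type $r$ with $y_1,\ldots,y_j$ and type $r'$ with $y_{j+1},\ldots,y_k$.
By $(**)$ this contradicts $(*)$.

\medskip
Let $S(U)$ be the partition of $Z_U$ in which $x,x'$ lie in the same part when $\tp(x,y)=\tp(x',y)$ for all $y\in Y_U$.
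By the claim $S(U)$ is finite, and by $(**)$ each part has image dense in $U$.
If $U'\subseteq U$ then $Y_{U'}\supseteq Y_U$, so inclusion of parts gives a surjection $S(U')\to S(U)$.
Fix a $C_{B_0}$-chamber $\Omega$ meeting the image of $f$.
Lemma~\ref{lem:coord}(2), applied to types of tuples of endpoints, shows that each box in $\Omega$ contains a $B_0$-conjugate of any other.
So $|S(U)|$ is constant on boxes in $\Omega$ and the surjections are bijections.
These boxes form a basis of $\Omega$ closed under nonempty intersections, so the sets $S(U)$ define a finite covering space of $\Omega$.
It is trivial as $\Omega$ is convex.
Doing this for each $\Omega$, we get a finite coloring $\chi$ of $Z\setminus B_0$ whose color classes in each $Z_U$ are the parts of $S(U)$.

\medskip
Now fix $y\notin B_0$ and a $C_{B_0y}$-chamber $\Omega'$ meeting the image of $f$.
For each box $U\subseteq\Omega'$ we have $y\in Y_U$, so on $Z_U$ the type $\tp(x,y)$ is a function of $\chi(x)$.
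Overlapping boxes give the same function by density, so by connectedness one function works on all of $f^{-1}(\Omega')$.
Thus for distinct $x,y\notin B_0$, the type $\tp(x,y)$ is determined by the comparisons $f_i(x)<f_j(y)$, the color and $C_{B_0}$-chamber of $x$, and a table attached to $y$ for which there are finitely many possibilities.
So every complete $2$-type is coded in $(\Q;<)$.
\end{proof}

\subsection{Arbitrary rank}
Let $\Sa M$ be binary, finitely homogeneous, and $\nip$.
Let $\Sa Q$ be $(\Q;=)$ if $\Sa M$ is stable and $(\Q;<)$ otherwise.
``Coded'' now means coded in $\Sa Q$.

\begin{lemma}\label{lem:generic}
Let $A\subseteq M$ be finite, $P,Q\subseteq M$ be infinite strong types over $A$, and $r\subseteq M^2$ be zero-definable.
Then some coded relation on $P\times Q$ agrees with $r$ on all pairs independent over $A$.
\end{lemma}

\begin{proof}
Choose a strong type $Z_0\subseteq P\times Q$ over $A$.
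It projects onto $P$ and onto $Q$.
We work over $A$ and a canonical parameter for $Z_0$, which does not affect ranks.
Make $Z_0$ into a binary structure by naming the types over $A$ of pairs of its elements.
It is homogeneous, since $\Sa M$ is binary and an automorphism over $A$ which sends one point of $Z_0$ into $Z_0$ preserves $Z_0$.
By Fact~\ref{fact:rank}(3) the independent finite subsets of $Z_0$ form a strong amalgamation class.
Let $\Sa Z$ be its Fra\"iss\'e limit, embedded in $Z_0$.
It has no algebraicity.
By Fact~\ref{fact:trace} it is $\nip$, and it is stable if $\Sa M$ is.
We show that it is primitive of rank one.

\medskip
Let $\bar a,\bar a'$ be disjoint tuples from $Z$ with the same type $p$, and let $\rho$ be the type of $(\bar a,\bar a')$.
Regard $\rho$ as an undirected graph on the realizations of $p$ in $Z_0$.
The component of $\bar a$ is definable over $\bar a$ and over $\bar a'$, which are independent in $\Sa M$.
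So it is algebraic, and there are finitely many components.
If $\bar a$ is a single element then there is just one, as $Z_0$ is a strong type.

\medskip
Suppose that disjoint tuples from $Z$ are the ends of a $\rho$-path in $Z_0$.
By Proposition~\ref{prop:triv}(3), each inner vertex is independent from its two neighbors taken together.
So we can replace the inner vertices, one at a time, by conjugates over their neighbors which are independent from all the other vertices.
The resulting path is independent by Proposition~\ref{prop:triv}(1), so it can be realized in $Z$ with the same ends.
In particular each type of pairs of distinct elements is a connected graph on $Z$, so $\Sa Z$ is primitive.

\medskip
In this paragraph ranks and closures are computed in $\Sa Z$.
Suppose $\rk(Z)\ge2$.
Then $Z$ has an infinite definable subset of smaller rank, so some finite $B\subseteq Z$ and $z\notin B$ are dependent.
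Proposition~\ref{prop:triv}(2) gives a non-algebraic $e\in\acl(z)\cap\acl(B)$.
Note that $\acl(e)\cap Z=\varnothing$.
Write $e=h(\bar a)$ with $h$ zero-definable and $\bar a$ a tuple from $Z$.
An independent conjugate $\bar a'$ of $\bar a$ over $e$ is disjoint from $\bar a$, and $h$ is constant along paths in $Z$ for the type $\rho$ of $(\bar a,\bar a')$.
But an infinite independent sequence of realizations of $\tp(\bar a)$ consists of disjoint tuples with distinct values of $h$.
By the previous two paragraphs two of them are joined by a $\rho$-path in $Z$, a contradiction.

\medskip
Proposition~\ref{prop:rank one} now gives a formula $\theta$ which codes the relation on $Z$ that holds of $((x,y),(x',y'))$ when $r(x,y')$.
Let $P_0\subseteq P$ and $Q_0\subseteq Q$ be finite.
By Proposition~\ref{prop:triv}(3), each $x\in P_0$ is independent from the set of those $y\in Q_0$ with $x\ind y$.
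Replace each $x$ in turn by a conjugate over that set which is independent from everything else chosen.
Then replace each $y\in Q_0$ in turn by a conjugate over the new $P_0$ which is independent from everything else.
This produces an independent family and preserves the types of all pairs in $P_0\times Q_0$ that were independent.
Complete the members of the family independently to elements of $Z_0$.
The resulting set embeds into $\Sa Z$.
So there are maps on $P_0,Q_0$ for which $\theta$ agrees with $r$ on independent pairs.
As $\theta$ is fixed, compactness gives such maps on $P,Q$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We may suppose that $\Sa M$ is countable.
By Fact~\ref{fact:trace} it suffices to suppose that $\Sa M$ is $\nip$ and show that every complete $2$-type $r$ is coded on $M\times M$.
Indeed, the coding maps together with an injection $M\to\Q$ then form a trace definition in $\Sa Q$.
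We show by induction on $\rk(P)$ that each $r$ is coded on $P\times Q$ for all definable $P,Q\subseteq M$.
We may suppose that $P,Q$ are infinite complete types over a finite $A\subseteq M$.
As $\Sa M$ is binary, all pairs in $r\cap(P\times Q)$ have the same type over $A$.

\medskip
Suppose that these pairs are dependent over $A$.
By Proposition~\ref{prop:triv}(2) there is a non-algebraic type $E$ over $A$ which meets $\acl(Ax)\cap\acl(Ay)$ for each such pair $(x,y)$.
For $x\in P$ and $y\in Q$ enumerate the finite sets $E\cap\acl(Ax)$ and $E\cap\acl(Ay)$ as $(e_i(x))_i$ and $(e'_j(y))_j$.
For $e\in E$ the set $P_e=\{x\in P:e\in\acl(Ax)\}$ has smaller rank than $P$.
By induction $r$ is coded on $P_e\times Q$ by some $\sigma_e,\sigma'_e,\theta$.
As the $P_e$ are conjugate over $A$, we may use the same $\theta$ for all $e$.
Then on $P\times Q$
\[
r(x,y)\quad\Longleftrightarrow\quad\bigvee_{i,j}\Big[e_i(x)=e'_j(y)\ \wedge\ \theta\big(\sigma_{e_i(x)}(x),\sigma'_{e'_j(y)}(y)\big)\Big].
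\]
Identifying $E$ with $\Q$, we see that $r$ is coded on $P\times Q$.

\medskip
It follows that the set of dependent pairs in $P\times Q$ is coded.
For the remaining types, split $P,Q$ into strong types over $A$, apply Lemma~\ref{lem:generic}, and remove the dependent pairs.
\end{proof}

\section{Ternary structures}
\subsection{The construction}
A {\bf colored graph} is a set with two disjoint graph relations, red and blue.
For $n\ge4$ let $F_n$ be the complete colored graph on $n$ vertices whose blue edges form an $n$-cycle.
No $F_n$ embeds into another.
Given $I\subseteq\{4,5,\ldots\}$, the finite colored graphs omitting each $F_n$ with $n\notin I$ form a free amalgamation class.
Let $\Sa D_I$ be its limit, so $F_n$ embeds into $\Sa D_I$ exactly when $n\in I$.
A {\bf triangle} is a triple $(v_1,v_2,v_3)$ of vertices with $v_1v_2$ and $v_2v_3$ red and $v_1v_3$ blue.

\medskip
Let $\Sa T=(T;C)$ be the Fra\"iss\'e limit of the sets of leaves of finite rooted binary trees.
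Here $C(a;b,c)$ says that the meet of $b,c$ is strictly farther from the root than that of $a,b$.
In any $C$-relation, distinct points $a,b$ span the {\bf ball} $[a,b]=\{c:\neg C(c;a,b)\}$.
Any two balls are nested or disjoint.
Of the balls spanned by pairs from three distinct points, two coincide and contain the third.
The pattern of equalities among these balls is the {\bf shape} of the triple, and it determines $C$ on the triple.

\medskip
We build $\Sa M_I$ in three steps.
\begin{itemize}[leftmargin=*]
\item $\Sa V_I$ has domain $D_I\times T$.
Its relations are the pullbacks of equality, red, and blue from $D_I$, and the relation $C$ within each $\{v\}\times T$.
It is homogeneous.
A ball of $\Sa V_I$ {\bf over} $v$ is a ball of $\{v\}\times T$.
\item $\Sa H_I$ has as domain the triples $\xi=(\xi_1,\xi_2,\xi_3)\in V_I^3$ lying over triangles.
We write $\xi_s=(v_s(\xi),a_s(\xi))$.
For each atomic formula $\varphi$ of $\Sa V_I$ in at most three variables, including equalities, and all $i,j,k\le3$, it has the ternary relation $\varphi(\xi_i,\xi'_j,\xi''_k)$.
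It is homogeneous and transitive.
\item $\Sa M_I$ has as domain the functions $\Q\to H_I$ which take a fixed value $o$ outside a finite set.
It has the same language as $\Sa H_I$.
We let $R(x,y,z)$ hold if $x,y,z$ are not all equal and $R(x(q),y(q),z(q))$ holds at the least $q$ where they do not all agree.
\end{itemize}
Let $\lambda(x,y)$ be the least place where $x,y\in M_I$ differ, with $\lambda(x,x)=\infty$.
The condition $\lambda(x,y)<\lambda(y,z)$ is a quantifier-free definable $C$-relation on $M_I$.
The ball $P=[x,y]$ consists of the functions agreeing with $x$ below $q=\lambda(x,y)$.
For $z\in P$ we put $z_P=z(q)$.
The map $z\mapsto z_P$ is onto $H_I$ and is constant on each ball properly contained in $P$.

\begin{lemma}\label{lem:homog}
$\Sa M_I$ is homogeneous and $\ip$. If $I\subseteq J$ then $\Sa M_I$ embeds into $\Sa M_J$.
\end{lemma}

\begin{proof}
Let $\pi$ be a partial isomorphism with finite nonempty domain $A$, and let $x\notin A$.
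Let $q=\max_{a\in A}\lambda(x,a)$, and let $A_0$ be the set of $a\in A$ attaining it.
If the elements of $A_0$ do not all agree at $q$, let $q'$ be the least place where those of $\pi(A_0)$ do not all agree.
Otherwise choose $q'$ with
\[
\lambda(\pi a,\pi b)<q'<\lambda(\pi a,\pi a')\quad\text{for all }a,a'\in A_0,\ b\in A\setminus A_0.
\]
This is possible as $\pi$ preserves the $C$-relation.
In both cases $a(q)\mapsto(\pi a)(q')$, for $a\in A_0$, is a partial isomorphism of $\Sa H_I$; transitivity handles triples that agree at $q$.
Extend it by $x(q)\mapsto\xi$.
Let $x'$ agree with $\pi(A_0)$ below $q'$ and take the value $\xi$ at $q'$.
Then $x\mapsto x'$ extends $\pi$.
Triples from $A_0\cup\{x\}$ are preserved by the choice of $\xi$, and in a triple meeting $A\setminus A_0$ we may replace $x$ by any $a\in A_0$ and $x'$ by $\pi a$.
Homogeneity follows by back and forth.

\medskip
The functions supported at one place form a copy of $\Sa H_I$, and every finite red bipartite graph embeds into $\Sa D_I$.
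So $\Sa M_I$ is $\ip$.
If $I\subseteq J$ then an embedding $\Sa D_I\to\Sa D_J$ passes through the three steps, where by transitivity we may match the base points.
\end{proof}

By Fact~\ref{fact:trace}(1) this gives one direction of Theorem~B.
For the other, suppose from now on that $\Th(\Sa M_J)$ trace defines $\Sa M_I$, and put $\Sa N=\Sa M_J$.
We will produce a color-preserving map $\Sa D_I\to\Sa D_J$.

\medskip
A {\bf base node} is a ball $P$ of $\Sa N$, and we put $P^0=P$.
A {\bf fiber node} is a pair $e=(P,\beta)$ with $P$ a ball of $\Sa N$ and $\beta$ a ball of $\Sa V_J$.
For $\alpha\in\{1,2,3\}$ we put
\[
e^\alpha=\{z\in P:(z_P)_\alpha\in\beta\}.
\]
An automorphism $g$ of $\Sa N$ induces an automorphism $z_P\mapsto(gz)_{gP}$ of $\Sa H_J$, and hence one of $\Sa V_J$.
So $\Aut(\Sa N)$ acts on nodes, compatibly with $e\mapsto e^\alpha$.

\begin{lemma}\label{lem:nodes}
For fixed $\alpha$, any two sets $e^\alpha$ are nested or disjoint.
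If $(P',\beta')^\alpha\subseteq(P,\beta)^\alpha$, then either $P'=P$ and $\beta'\subseteq\beta$, or $P'\subseteq(P,\beta)^\alpha$.
\end{lemma}

\begin{proof}
The map $z\mapsto(z_P)_\alpha$ is onto $V_J$, which settles the case $P'=P$ and shows $(P,\beta)^\alpha\ne P$.
A ball properly contained in $P$ is contained in $(P,\beta)^\alpha$ or disjoint from it.
Both claims follow.
\end{proof}

We will also use the following observation about any family of sets that are pairwise nested or disjoint.
\begin{itemize}
\item[$(\dagger)$] The family has no disjoint $A_0,A_1$ and disjoint $B_0,B_1$ such that each $A_i$ meets each $B_j$.
\end{itemize}
Indeed, we would have $A_1\subseteq B_0\subseteq A_0$.

\subsection{One level}
Expand $\Sa D_I$ by a generic linear order, and expand $\Sa T$ by a generic linear order in which balls are convex.
Each ball of $\Sa T$ then splits at its root into a left and a right half.
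Both ordered structures are Ramsey~\cite{NR,Bo}.
So their automorphism groups are extremely amenable, and this property passes to products and extensions~\cite{KPT}.
Hence
\[
G_0=\Aut(\Sa T,<)^{D_I}\rtimes\Aut(\Sa D_I,<)
\]
is extremely amenable.
It acts by automorphisms on $\Sa V_I$, and acts transitively on the set $X$ of $\xi\in H_I$ with $v_1(\xi)<v_2(\xi)<v_3(\xi)$.

\medskip
By $\aleph_0$-categoricity there is a map $\tau=(\tau_1,\ldots,\tau_m)\colon M_I\to N^m$ under which each basic relation of $\Sa M_I$ is the pullback of a zero-definable set.
Here we have turned parameters into constant coordinates.
Let $d=28m^3+1$, and regard $X^d$ as a subset of $M_I$ by using the places $1,\ldots,d$.
The extremely amenable group $G=G_0^d$ acts on $X^d$ and preserves its relations.
So it acts continuously on the compact space of types of those maps $X^d\to N^m$ under which the same formulas pull back to the same relations.
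Realizing a fixed point, we may suppose that $\tau$ is {\bf canonical} on $X^d$, meaning that the type of $\tau(\bar x)$ depends only on the $G$-orbit of $\bar x$.
This step is the argument of Bodirsky and Pinsker~\cite{BP}.

\medskip
Fix a level $l\le d$.
For $w\in X^{d-1}$ and $\xi\in X$ let $w[\xi]\in X^d$ be obtained by inserting $\xi$ at place $l$.

\begin{lemma}\label{lem:level}
There are $i_1,i_2,i_3\le m$, a triple $(\alpha_1,\alpha_2,\alpha_3)$, and nodes $e_l(w,b)$ for $w\in X^{d-1}$ and $b$ a ball of $\Sa V_I$, with the following properties.
Either all $\alpha_s$ are $0$ and the nodes are base nodes, or all $\alpha_s$ lie in $\{1,2,3\}$ and the nodes are fiber nodes.
Furthermore:
\begin{enumerate}[leftmargin=*]
\item If $\xi_s\in b$ then $\tau_{i_s}(w[\xi])\in e_l(w,b)^{\alpha_s}$.
\item In the base case, disjoint balls over the same vertex give disjoint nodes.
In the fiber case, for each $w$ and $v\in D_I$ there is a pair $\Phi_l(w,v)=(P,u)$ such that each ball $b$ over $v$ gives a node $(P,\beta)$ with $\beta$ over $u$, and disjoint $b$ give disjoint $\beta$.
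\item The $\Aut(\Sa N)$-orbit of a finite tuple of these nodes, possibly from different levels, does not change when an element of $G$ is applied to all of the arguments.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w$ and $v\in D_I$, and write $\tau_i(\xi)$ for $\tau_i(w[\xi])$.
A {\bf fan} is a triple $(\xi^1,\xi^2,\xi^3)\in X^3$ such that:
\begin{itemize}[leftmargin=*]
\item $v_s(\xi^s)=v$ for each $s$, the three triangles have no other common vertices, and there are no edges among their vertices beyond those of the triangles;
\item $v_2(\xi^3)<v_1(\xi^2)$ and $v_3(\xi^2)<v_2(\xi^1)$;
\item the points $a^s=a_s(\xi^s)$ satisfy $a^1<a^2<a^3$.
\end{itemize}
It is a {\bf left} fan if $[a^1,a^2]\subsetneq[a^1,a^3]$, and a {\bf right} fan otherwise.
As $v$ varies these are two $G_0$-orbits, and they have the same orbits of pairs of entries.
Call two entries {\bf compatible} if they occur together in a fan.
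We repeatedly use free amalgamation to add a triangle through $v$ with new vertices, no further edges, and any position in the order.
For instance, any two fans are connected by changing one entry at a time.
First replace $\xi^1$ and then $\xi^3$ by new entries compatible with both fans, then switch $\xi^2$, and then reverse the first two steps toward the second fan.

\medskip
Left and right fans have different types in $\Sa M_I$.
As $\Sa N$ is ternary and $\tau$ is canonical, there are $i_1,i_2,i_3$ such that $(\tau_{i_1}(\xi^1),\tau_{i_2}(\xi^2),\tau_{i_3}(\xi^3))$ has different types for left and right fans, although the types of its pairs agree.
In particular its entries are distinct.
If its shapes differ, put $\alpha_s=0$ and $t_s=\tau_{i_s}$.

\medskip
Suppose instead that the shapes agree.
If the three balls spanned by pairs are not all equal, then the type of the triple is determined by its shape and the types of its pairs.
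So they are all equal to one ball $P$.
This ball is determined by any two entries of the fan, so by connectedness it is the same for all fans.
The triple of values $\tau_{i_s}(\xi^s)_P$ has different types in $\Sa H_J$ for left and right fans, while the types of its pairs agree.
The only relation of $\Sa V_J$ that is not binary is $C$.
So there are $\alpha_1,\alpha_2,\alpha_3$ such that the points $t_s(\xi^s)=(\tau_{i_s}(\xi^s)_P)_{\alpha_s}$ lie over a common vertex $u$, are distinct, and have different shapes for left and right fans.
By connectedness $u$ is also the same for all fans.
Put $\Phi_l(w,v)=(P,u)$.

\medskip
By canonicity we can use the same $i_s,\alpha_s$ for all $w,v$.
In both cases $t_s$ maps $\{\xi\in X:v_s(\xi)=v\}$ into one fixed $C$-relation.
Write $[ss']$ for $[t_s(\xi^s),t_{s'}(\xi^{s'})]$.
The equalities among $[12],[13],[23]$ depend only on whether the fan is left or right, and they differ between the two.

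\medskip
Suppose $[23]=[s1]$ on right fans, where $s\in\{2,3\}$.
Any two compatible pairs $(\xi^2,\xi^3)$ are completed to right fans by a common $\xi^1$.
So $[23]$ depends only on $\xi^s$.
Every compatible pair $(\xi^1,\xi^s)$ extends to a right fan, so $[s1]$ is the same function of $\xi^s$.
Thus $[23]=[s1]$ on all fans.
Symmetrically, an equality involving $[12]$ which holds on left fans holds on all fans.
So if all three balls coincided on one kind of fan then they would coincide on both, which is false.
Hence each kind satisfies exactly one equality, which fails for the other kind.
We conclude that
\[
[23]\subsetneq[12]=[13]\ \text{ on right fans,}\qquad [12]\subsetneq[13]=[23]\ \text{ on left fans.}
\]

For a ball $b$ over $v$, choose compatible $\xi^1,\xi^3$ with $[a^1,a^3]=b$ and put $e(b)=[13]$.
Two such pairs with the same $\xi^3$ are completed to left fans by a common $\xi^2$, so they give the same ball.
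The same holds with $\xi^1$ fixed, using right fans.
Any two such pairs are connected by these moves, so $e(b)$ is well defined.
Extending to a right or left fan, we see that $[ss']=e([a^s,a^{s'}])$ for every compatible pair.
The display now shows that $b'\subsetneq b$ implies $e(b')\subsetneq e(b)$.
If $\xi_s\in b$, then $\xi$ is the $s$th entry of a compatible pair spanning a ball inside $b$, so $t_s(\xi)\in e(b)$.
If $b,b'$ are disjoint and $b''$ is the least ball containing both, then $e(b'')$ is spanned by a point of $e(b)$ and a point of $e(b')$.
It properly contains each of them, so $e(b)$ and $e(b')$ are not nested and are therefore disjoint.

\medskip
Let $e_l(w,b)$ be $e(b)$ in the base case and $(P,e(b))$ in the fiber case.
We have proved (1) and (2).
Each node is obtained in an $\Aut(\Sa N)$-equivariant way from the image of a fan under $\tau$, so (3) follows from canonicity.
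\end{proof}

\subsection{Two levels}
We can now finish.

\begin{proof}[Proof of Theorem~B]
There are at most $28m^3<d$ possibilities for the data $(i_s,\alpha_s)_{s\le3}$ in Lemma~\ref{lem:level}, so two levels have the same data.
Fix the values at all other levels.
We obtain nodes $e_1(\eta,b)$ and $e_2(\xi,c)$, where $\xi,\eta\in X$ are the values at the first and second of these levels.
Write $\xi\lhd_s b$ if $\xi_s$ is in the left half of $b$.
For each $s$, the quadruples $(\xi,b,\eta,c)$ with $\xi\lhd_s b$ and $\eta\lhd_s c$ form a single $G_0^2$-orbit.
For such a quadruple, $e_1(\eta,b)^{\alpha_s}$ and $e_2(\xi,c)^{\alpha_s}$ both contain $\tau_{i_s}(\xi,\eta)$.
So they are nested, in a direction which depends only on $s$.
After possibly exchanging the two levels, we have the following for $s=1$:
\begin{equation}\label{eq:nest}
\xi\lhd_s b\ \text{ and }\ \eta\lhd_s c\quad\Longrightarrow\quad e_2(\xi,c)^{\alpha_s}\subseteq e_1(\eta,b)^{\alpha_s}.
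\end{equation}

We show that \eqref{eq:nest} holds for every $s$.
Suppose the reverse inclusion holds for some $s\ne1$.
Take $\xi\lhd_s b$ and $\eta\lhd_s c$, and obtain $\xi'$ from $\xi$ by changing only $a_1(\xi)$.
Then $e_2(\xi,c)^{\alpha_s}$ and $e_2(\xi',c)^{\alpha_s}$ both contain $e_1(\eta,b)^{\alpha_s}$, so they meet.
Now choose $\eta'\lhd_1c$ and disjoint $b_0,b_1$ with $\xi\lhd_1b_0$ and $\xi'\lhd_1b_1$.
By the case $s=1$,
\[
e_2(\xi,c)^{\alpha_1}\subseteq e_1(\eta',b_0)^{\alpha_1}\quad\text{and}\quad e_2(\xi',c)^{\alpha_1}\subseteq e_1(\eta',b_1)^{\alpha_1}.
\]
In the base case this contradicts Lemma~\ref{lem:level}(2).
In the fiber case, Lemma~\ref{lem:level}(3) shows that the same alternative of Lemma~\ref{lem:nodes} holds for both inclusions.
So $e_2(\xi,c)$ and $e_2(\xi',c)$ either have equal first components and disjoint second components, or have disjoint first components.
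Either way $e_2(\xi,c)^{\alpha_s}$ and $e_2(\xi',c)^{\alpha_s}$ are disjoint, a contradiction.

\medskip
Fix an increasing triangle $(v_1,v_2,v_3)$ in $\Sa D_I$, a ball $c$, and $\eta^s\lhd_sc$ for $s=1,2,3$.
Choose disjoint balls $b_{s,0},b_{s,1}$ over $v_s$.
For each $\varepsilon\in\{0,1\}^3$ choose $\xi^\varepsilon$ with $\xi^\varepsilon\lhd_sb_{s,\varepsilon_s}$ for all $s$.
Put $e_{s,k}=e_1(\eta^s,b_{s,k})$ and $f_\varepsilon=e_2(\xi^\varepsilon,c)$.
By \eqref{eq:nest},
\[
f_\varepsilon^{\alpha_s}\subseteq e_{s,\varepsilon_s}^{\alpha_s}\quad\text{for all $s$ and $\varepsilon$.}
\]
In the base case this contradicts $(\dagger)$, so we are in the fiber case.
Write
\[
\Phi_1(\eta^s,v_s)=(P_s,u_s),\qquad e_{s,k}=(P_s,\beta_{s,k}),\qquad f_\varepsilon=(Q_\varepsilon,\gamma_\varepsilon).
\]
By Lemma~\ref{lem:nodes} each $Q_\varepsilon$ is contained in each $P_s$, so the $P_s$ are nested.
Each $P_{s'}$ meets both $e_{s,0}^{\alpha_s}$ and $e_{s,1}^{\alpha_s}$, so it is not properly contained in $P_s$.
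Hence the $P_s$ all equal one ball $P$.
By Lemma~\ref{lem:level}(3), $Q_\varepsilon=P$ holds either for all $\varepsilon$ or for none.
If it held for all then $\gamma_\varepsilon\subseteq\beta_{1,\varepsilon_1}\cap\beta_{2,\varepsilon_2}$, contradicting $(\dagger)$.
So $z\mapsto z_P$ has a constant value $\kappa^\varepsilon\in H_J$ on $Q_\varepsilon$, and $\kappa^\varepsilon_{\alpha_s}\in\beta_{s,\varepsilon_s}$.
By $(\dagger)$ once more the $\alpha_s$ are distinct.
Moreover
\begin{equation}\label{eq:triangle}
u_s=v_{\alpha_s}(\kappa^\varepsilon)\quad\text{for }s=1,2,3.
\end{equation}

We next show that $\Phi_1(\eta,v)$ does not depend on $\eta$.
If we replace one $\eta^s$ by another element $\lhd_s c$ and keep everything else, then $P$ and $\kappa^\varepsilon$ do not change.
By \eqref{eq:triangle} neither does $\Phi_1(\eta^s,v_s)$.
Any two points over the same vertex lie in the left half of a common ball, and every vertex is the $s$th vertex of an increasing triangle.
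So for each $s$, $\Phi_1(\eta,v)$ depends only on $v_s(\eta)$ and $v$.
Any two vertices are the first vertices of increasing triangles with a common second vertex; adding these creates no new clique of size four.
The cases $s=1,2$ therefore show that $\Phi_1(\eta,v)$ depends only on $v$.
Let $\phi(v)\in D_J$ be its second component.

\medskip
By \eqref{eq:triangle}, $\phi$ sends each increasing triangle to a triangle with its vertices permuted by $s\mapsto\alpha_s$.
Each red edge of $\Sa D_I$ is the pair $v_1v_2$ of one increasing triangle and the pair $v_2v_3$ of another.
So the sides $\{\alpha_1,\alpha_2\}$ and $\{\alpha_2,\alpha_3\}$ of a triangle have the same color.
That color must be red, and $\{\alpha_1,\alpha_3\}$ is the blue side.
Each blue edge is the pair $v_1v_3$ of an increasing triangle.
Hence $\phi$ sends red edges to red edges and blue edges to blue edges.
If $n\in I$ then $\phi$ carries a copy of $F_n$ in $\Sa D_I$ to a copy of $F_n$ in $\Sa D_J$, so $n\in J$.
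\end{proof}

\end{document}
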